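\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hk}{\mathsf{h}}
\newcommand{\step}[2]{\medskip\noindent{\bf #1.} {\it #2.}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Continuous dependence up to the local limit]{Sharp continuous dependence for fractional degenerate parabolic equations up to the local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^1$ continuous dependence estimates, valid up to $\alpha=2$, for $BV$ entropy solutions $u^\alpha$ of $\partial_tu+\Div f(u)+(-\Delta)^{\alpha/2}\varphi(u)=0$. The solutions converge to the solution of the local equation at the rate $(2-\alpha)|\ln(2-\alpha)|$, and a one-dimensional example with smooth nonlinearities attains this rate. Thus $\alpha\mapsto u^\alpha$ need not be Lipschitz at $\alpha=2$, which settles a problem of Alibaud, Cifani and Jakobsen. The logarithm is caused by convection. For affine $f$ we prove Lipschitz continuity up to $\alpha=2$, in every dimension and however degenerate $\varphi$ is. We also obtain a single estimate for the dependence on $\varphi$, whose constant is independent of $\alpha\in(0,2]$.
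\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how the solution of the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+\Div f(u)+(-\Delta)^{\frac\alpha2}\varphi(u)=0&\text{in }Q_T:=\R^d\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\R^d,
\end{cases}
\end{equation}
depends on its data, and above all on the order $\alpha\in(0,2]$. Our standing assumptions are
\begin{equation}\label{hyp}
\begin{cases}
u_0\in L^\infty\cap L^1\cap BV(\R^d),\quad u_0\not\equiv0,\\
f\in W^{1,\infty}_{\rm loc}(\R)^d,\quad f(0)=0,\\
\varphi\in W^{1,\infty}_{\rm loc}(\R)\text{ is nondecreasing},\quad\varphi(0)=0.
\end{cases}
\end{equation}
Since $\varphi$ may be constant on intervals, \eqref{eq} includes conservation laws and Stefan problems as well as porous medium equations. It is well-posed in the class of entropy solutions, by \cite{Kru70,Car99,KaRi03} for $\alpha=2$ and by \cite{CiJa11} for $\alpha<2$. We denote the solution by $u^\alpha$.

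The optimal dependence on $\varphi$ for $\alpha=2$ is due to Cockburn and Gripenberg \cite{CoGr99}. Estimates for general L\'evy diffusions were given in \cite{ACJ12}. The closest work to ours is that of Alibaud, Cifani and Jakobsen \cite{ACJ}, which has two main results. The first gives the optimal modulus in $\varphi$ in each of the regimes $\alpha<1$, $\alpha=1$, $\alpha>1$, with constants that blow up as $\alpha\to1$. The second states that $\alpha\mapsto u^\alpha\in C([0,T];L^1)$ is locally Lipschitz on $(0,2)$, with a constant that blows up at the endpoints. They show that Lipschitz continuity fails at $\alpha=0$. They leave three questions open at $\alpha=2$ (\cite[Section 3, comment A]{ACJ}): whether $u^\alpha\to u^2$ in $L^1$, what the optimal rate is, and whether the map is Lipschitz.

Convergence as $\alpha\uparrow2$, without a rate, is known in several settings; see \cite{ACJ}, \cite{PQRV12,TEJ17} for equations without convection, and \cite{LoRo22} for a Stefan problem. For the linear Dirichlet problem there are rates \cite{BuTe24} and even differentiability at the local endpoint \cite{JSW23}. We know of no rate for \eqref{eq} under \eqref{hyp}, even when $f=0$.

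In this paper we answer the three questions. Roughly speaking, for $\frac32\le\alpha<\beta\le2$,
\[
\|u^\alpha-u^\beta\|_{C([0,T];L^1)}=
\begin{cases}
O\big((\beta-\alpha)\ln\frac1{2-\alpha}\big)&\text{in general},\\
O(\beta-\alpha)&\text{if $f$ is affine},
\end{cases}
\]
and the logarithm cannot be improved. In our example the convection holds a free boundary at rest. The long jumps of the fractional diffusion then deposit mass behind it with density of order $(2-\alpha)/|x|$, and this mass is never collected. We also replace the three estimates in $\varphi$ of \cite{ACJ} by one that is uniform in $\alpha$.

The proofs in \cite{ACJ} use Kuznetsov's doubling of variables. We instead differentiate the solution with respect to the parameters and test against the adjoint of the linearized equation. This is the nonlinear adjoint method of Evans \cite{Eva10}, which was recently extended to nonlocal Hamilton--Jacobi equations, with constants depending on the order, in \cite{FPS26}. Our weighted estimate, Lemma \ref{lem:key}, is the counterpart of the one in those papers, with $|\nabla u|$ as the weight. Differentiation in $\alpha$ produces the logarithmic Laplacian of \cite{ChWe19}, as in \cite{JSW23}. Obtaining time regularity from the dependence on $\varphi$ by rescaling is an idea of \cite{ACJ}. The new points are a bound for the contribution of each small length scale (Lemma \ref{lem:small}), and, when $f=0$, a splitting of the adjoint solution into a part dominated by a superharmonic function and a part of finite energy (Section \ref{sec:free}).

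Section \ref{sec:prel} recalls the solution theory and Section \ref{sec:main} states the results. Section \ref{sec:adj} sets up the adjoint method. Sections \ref{sec:nonlin}--\ref{sec:free} prove the estimates, and Section \ref{sec:ex} treats the example. Two technical lemmas are proved in the appendix.

\subsection*{Notation}
Unless otherwise stated, $C$ denotes constants depending only on $d$. We put $\eps:=2-\alpha$, $A:=(-\Delta)^{\alpha/2}$, $\delta_zg(x):=g(x+z)-g(x)$ and $I(u_0):=(\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0)$. For functions of $u$ such as $f'$ and $\varphi'$, $\|\cdot\|_\infty$ is taken over $I(u_0)$. We write $\|\cdot\|_1$ for the norm of $L^1(\R^d)$ and $\iint$ for the integral over $Q_T$. The heat semigroup is $H_s:=e^{s\Delta}$, with kernel $\hk_s$.

\section{Preliminaries}\label{sec:prel}

For $\alpha<2$ we have $-Ag=\mathrm{p.v.}\int\delta_zg\dif\mu(z)$, where
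\[
\mathrm{d}\mu=G|z|^{-d-\alpha}\dif z,\qquad C^{-1}\alpha\eps\le G\le C\alpha\eps .
\]
In particular, for $0<r<\ell\le\infty$,
\begin{equation}\label{mom}
\int_{|z|<r}|z|^2\dif\mu\le Cr^{2-\alpha},\quad
\int_{|z|>r}\!\dif\mu\le Cr^{-\alpha},\quad
\frac1\alpha\int_{r<|z|<\ell}|z|\dif\mu\le C\eps\int_r^\ell\frac{\mathrm{d}s}{s^\alpha}.
\end{equation}
We split $-A=\Levy_r+\Levy^r$ into the parts $|z|<r$ and $|z|>r$. An integration by parts in $z$ gives $\Levy_\ell=\Div D_\ell$, where
\[
D_\ell g:=\frac1\alpha\int_{|z|<\ell}\delta_zg\,\Big(1-\frac{|z|^\alpha}{\ell^\alpha}\Big)z\dif\mu(z).
\]
If $\alpha>1$ we may take $\ell=\infty$, and then $A=-\Div D_\infty$.

For $\alpha<2$, a function $u\in L^\infty(Q_T)\cap C([0,T];L^1)$ with $u(\cdot,0)=u_0$ is an \emph{entropy solution} of \eqref{eq} if, for all $k\in\R$ and $r>0$,
\begin{multline}\label{ent}
\partial_t|u-k|+\Div\big(\sgn(u-k)(f(u)-f(k))\big)\\
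\le\Levy_r|\varphi(u)-\varphi(k)|+\sgn(u-k)\,\Levy^r\varphi(u)
\end{multline}
in the sense of distributions, with $\sgn0=0$. For $\alpha=2$ the right-hand side is $\Delta|\varphi(u)-\varphi(k)|$, and one also requires $\varphi(u)\in L^2(0,T;H^1)$. We use the following known results; see \cite{CiJa11,KaRi03} and \cite[Theorems 2.2 and 3.3]{ACJ}.

\begin{theorem}[Well-posedness and local limit]\label{th:wp}
Let $f,\varphi$ satisfy \eqref{hyp} and $u_0\in L^\infty\cap L^1(\R^d)$. For each $\alpha\in(0,2]$ there is a unique entropy solution $u^\alpha$. It takes values in $\overline{I(u_0)}$, and $u_0\mapsto u^\alpha(\cdot,t)$ is an $L^1$-contraction. Moreover $u^\alpha\to u^2$ in $C([0,T];L^1_{\rm loc})$ as $\alpha\uparrow2$.
\end{theorem}

\section{The main results}\label{sec:main}

We begin with the dependence on the nonlinearities. For $\ell>0$ and $m\ge0$, let
\[
\Phi(m)=\Phi_{\alpha,\ell}(m):=m\,\ell^{1-\alpha}+\int_0^\ell\ln(1+mr^{-\alpha})\dif r .
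\]

\begin{theorem}[Uniform dependence on the nonlinearities]\label{th:nonlin}
Let $\alpha\in(0,2]$ and let $(u_0,f,\varphi)$ satisfy \eqref{hyp}. Let $\tilde u$ be the entropy solution with the same $\alpha$ and with data $(\tilde u_0,g,\psi)$, where $g,\psi$ are as in \eqref{hyp} and $\tilde u_0\in L^\infty\cap L^1$. Then, for every $\ell\ge\|u_0\|_1/|u_0|_{BV}$,
\begin{multline*}
\|u^\alpha-\tilde u\|_{C([0,T];L^1)}\le\|u_0-\tilde u_0\|_1+T|u_0|_{BV}\|f'-g'\|_\infty\\
+C(d)\,|u_0|_{BV}\,\|\Phi(T\varphi')-\Phi(T\psi')\|_\infty .
\end{multline*}
\end{theorem}

\begin{remark}
If $\alpha<1$, then $\Phi'\le\frac{2-\alpha}{1-\alpha}\ell^{1-\alpha}$. If $\alpha=1$, then $\Phi'(m)=1+\ln(1+\ell/m)$. If $\alpha>1$, then $\Phi(m)\to\frac{\pi}{\sin(\pi/\alpha)}m^{1/\alpha}$ as $\ell\to\infty$. So the theorem contains the three estimates of \cite[Theorem 3.1]{ACJ} and interpolates between them near $\alpha=1$.
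\end{remark}

We turn to the dependence on the order. In view of \cite[Theorem 3.8]{ACJ}, only a neighborhood of $2$ is at stake. Put
\[
M:=T\|\varphi'\|_\infty,\qquad F:=T\inf_{c\in\R^d}\|f'-c\|_\infty,\qquad\bar M:=\max\{M^{\frac1\alpha},M^{\frac1\beta}\}.
\]
We assume $M>0$, since otherwise $u^\alpha$ does not depend on $\alpha$.

\begin{theorem}[Dependence on the order]\label{th:order}
Assume \eqref{hyp} and $\frac32\le\alpha<\beta\le2$. Then
\[
\|u^\alpha-u^\beta\|_{C([0,T];L^1)}\le C(d)\,|u_0|_{BV}\Big\{\bar M|\ln M|+(\bar M+F)\ln\frac1{2-\alpha}\Big\}(\beta-\alpha).
\]
\end{theorem}

\begin{theorem}[Lipschitz continuity without convection]\label{th:free}
If in addition $f$ is affine on $I(u_0)$, then
\[
\|u^\alpha-u^\beta\|_{C([0,T];L^1)}\le C(d)\,|u_0|_{BV}\,\bar M(1+|\ln M|)\,(\beta-\alpha).
\]
\end{theorem}

\begin{theorem}[Optimality]\label{th:ex}
Let $d=T=1$. There are $f,\varphi\in C^\infty(\R)$ as in \eqref{hyp} and $c>0$ with the following property. For each $R\ge1$ there is a compactly supported $u_0$, with $0\le u_0\le5$ and $|u_0|_{BV}=10$, such that the entropy solutions with data $(u_0,Rf,\varphi)$ satisfy
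\[
\liminf_{\alpha\uparrow2}\frac{\|u^\alpha-u^2\|_{C([0,1];L^1)}}{(2-\alpha)\ln\frac1{2-\alpha}}\ge cR .
\]
\end{theorem}

Thus the rate in Theorem \ref{th:order} is exact, and so is the linear growth in $F$ of its coefficient.

\subsection*{Further comments and open problems}

\subsubsection*{{\rm A.} Porous medium and Stefan equations}
Theorem \ref{th:free} and \cite[Theorem 3.8]{ACJ} show that, when $f=0$, the map $\alpha\mapsto u^\alpha$ is Lipschitz on $[\alpha_0,2]$ for each $\alpha_0>0$. This covers $\varphi(u)=|u|^{m-1}u$ with $m\ge1$ and the one- and two-phase Stefan problems, with no condition on the sign of $u_0$ or on the free boundary.

\subsubsection*{{\rm B.} Weak convection}
We do not know whether the factor $\bar M+F$ in front of the logarithm can be reduced to $F$, at the price of an additional bounded term. Theorems \ref{th:order} and \ref{th:free} give this when $F\ge\bar M$ and when $F=0$.

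\section{Regularization and the adjoint equation}\label{sec:adj}

Call the data \emph{regular} if $u_0\in C_c^\infty$, $f,\varphi\in C^\infty$ and $\varphi'>0$. For $\alpha<2$ and $\nu>0$ we set $L:=A-\nu\Delta$ and consider
\begin{equation}\label{reg}
u_t+\Div f(u)+L\varphi(u)=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
The next lemma is of a standard kind; see the appendix.

\begin{lemma}\label{lem:reg}
For regular data, \eqref{reg} has a unique solution which lies, with all its derivatives, in $C([0,T];L^1\cap L^\infty)$. In these norms it is $C^1$ with respect to $\alpha$ and to any parameter on which $f,\varphi$ depend smoothly. The norms $\|u(t)\|_{L^\infty}$, $\|u(t)\|_1$ and $\|\nabla u(t)\|_1$ do not increase.

Let regular data $(u_0^n,f_n,\varphi_n)$ be bounded in the spaces of \eqref{hyp}, with $u_0^n\to u_0$ in $L^1$ and $(f_n,\varphi_n)\to(f,\varphi)$ locally uniformly. If $\nu_n\to0$, the solutions of \eqref{reg} converge to $u^\alpha$ in $C([0,T];L^1_{\rm loc})$.
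\end{lemma}

The $L^1$-norm is lower semicontinuous under this convergence. It therefore suffices to prove our estimates for \eqref{reg} with regular data and $\nu$ small. We choose the approximations of $u_0$ without increasing $\|u_0\|_1$, and so that $\|\nabla u_0\|_1\le B$, where $B$ is the total variation of the original datum. Until the end of Section \ref{sec:free}, $u$ solves \eqref{reg}, and
\[
v:=\varphi(u),\qquad a:=\varphi'(u)>0,\qquad V:=\nabla v=a\nabla u .
\]
The linearized operator and its adjoint are
\[
\T w:=w_t+\Div(f'(u)w)+L(aw),\qquad\T^*\phi:=-\phi_t-f'(u)\cdot\nabla\phi+aL\phi,
\]
so that
\begin{equation}\label{dual}
\frac{\mathrm{d}}{\mathrm{d}t}\int w\phi\dif x=\int(\phi\,\T w-w\,\T^*\phi)\dif x .
\end{equation}
Terminal value problems for $\T^*$, with or without a zero order term, are uniformly parabolic with smooth coefficients. For the data used below they have smooth solutions with bounded derivatives, and the maximum principle holds. We call such a function $\zeta$ \emph{admissible} if $\T^*\zeta=0$ and $|\zeta|\le1$. By \eqref{dual},
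\begin{equation}\label{duh}
w(\cdot,0)=0\quad\Longrightarrow\quad\|w(T)\|_1=\sup_{\zeta\text{ admissible}}\iint\zeta\,\T w .
\end{equation}
Finally, let
\[
\Gamma(g,\tilde g):=\int\delta_zg\,\delta_z\tilde g\dif\mu(z)+2\nu\nabla g\cdot\nabla\tilde g,\qquad\Gamma(g):=\Gamma(g,g).
\]
Then $L(g^2)=2gLg-\Gamma(g)$.

\begin{lemma}[Weighted estimate]\label{lem:key}
If $\zeta$ is smooth with bounded derivatives and $|\zeta|\le1$, then
\[
\iint|V|\,\Gamma(\zeta)\le B+2\iint|\nabla u|\,\zeta\,\T^*\zeta .
\]
In particular $\iint|V|\,\Gamma(\zeta)\le B$ for admissible $\zeta$.
\end{lemma}

\begin{proof}
For each unit vector $e$ we have $\T\partial_eu=0$, so $\T|\partial_eu|\le0$ by Kato's inequality. Averaging over $e$ gives $\T|\nabla u|\le0$. We test this with $1-\zeta^2\in[0,1]$ and obtain $\iint|\nabla u|\,\T^*(1-\zeta^2)\le B$. It remains to note that $\T^*(1-\zeta^2)=a\Gamma(\zeta)-2\zeta\T^*\zeta$.
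\end{proof}

\section{Continuous dependence on the nonlinearities}\label{sec:nonlin}

\begin{proof}[Proof of Theorem \ref{th:nonlin}]\

\step1{Reductions} By Theorem \ref{th:wp} we may assume $\tilde u_0=u_0$ and $\alpha<2$. We have
\[
\Phi'(m)=\ell^{1-\alpha}+\int_0^\ell\frac{\mathrm{d}r}{m+r^\alpha},
\]
so $t\Phi'(tm)$ increases with $t$. Hence the claimed bound increases with $T$, and it is enough to prove it at time $T$. After rescaling time, $T=1$.

Let $\delta:=\|\Phi(\varphi')-\Phi(\psi')\|_\infty$. Extend $f',g',\Phi(\varphi'),\Phi(\psi')$ by zero outside $I(u_0)$, mollify them, and add $1/n$ to the last two. Since $\Phi$ is a diffeomorphism of $(0,\infty)$, this defines regular data. The two supremum norms in the theorem, now taken over $\R$, have not increased.

\step2{A path of equations} For $\theta\in[0,1]$ let $f_\theta:=(1-\theta)f+\theta g$, and define $\varphi_\theta$ by $\varphi_\theta(0)=0$ and $\Phi(\varphi_\theta')=(1-\theta)\Phi(\varphi')+\theta\Phi(\psi')$. With $\dot\varphi:=\partial_\theta\varphi_\theta$ we have
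\[
|\dot\varphi'|\le\delta/\Phi'(\varphi_\theta')\le\delta\ell^{\alpha-1}.
\]
If $u$ solves \eqref{reg} with $(f_\theta,\varphi_\theta)$, then $\T\partial_\theta u=(f'-g')(u)\cdot\nabla u-L\dot\varphi(u)$. The first term contributes at most $B\|f'-g'\|_\infty$ to \eqref{duh}. For the second,
\[
\Big|\iint\zeta L\dot\varphi(u)\Big|\le\iint|\Levy^\ell\dot\varphi(u)|+\iint|\dot\varphi'(u)||\nabla u|\big(|D_\ell\zeta|+\nu|\nabla\zeta|\big).
\]
By \eqref{mom}, the first integral is at most $C\ell^{-\alpha}\delta\ell^{\alpha-1}\|u_0\|_1\le C\delta B$. The term with $\nu$ is $O(\sqrt\nu)$, uniformly in $\theta$ and $\zeta$, by Lemma \ref{lem:key} and because $a$ is bounded below.

\step3{The term $D_\ell\zeta$} We claim that
\begin{equation}\label{Dl}
|D_\ell\zeta|\le C\,\Phi'(a)\,(1+a\Gamma(\zeta)).
\end{equation}
If $\alpha<\frac12$, then $|D_\ell\zeta|\le C\ell^{1-\alpha}$ by \eqref{mom}. Otherwise, split the integral at $|z|=s:=\min\{\ell,a(x,t)^{1/\alpha}\}$. By the Cauchy--Schwarz inequality and \eqref{mom},
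\[
|D_\ell\zeta|\le Cs^{1-\alpha}\big(s^\alpha\Gamma(\zeta)\big)^{\frac12}+C\int_s^\ell r^{-\alpha}\dif r .
\]
Now \eqref{Dl} follows from $s^\alpha\le a$ and $s^{1-\alpha}\le\ell^{1-\alpha}+\int_s^\ell r^{-\alpha}\dif r\le2\Phi'(a)$. By \eqref{Dl} and Lemma \ref{lem:key}, $\iint|\dot\varphi'(u)||\nabla u||D_\ell\zeta|\le C\delta B$. We conclude by integrating in $\theta$ and letting $\nu\to0$.
\end{proof}

\section{Continuous dependence on the order}\label{sec:order}

The estimates of this section and the next are made in the normalized setting
\begin{equation}\label{N}
T=1,\qquad0<\varphi'\le1,\qquad|f'|\le F,\qquad\tfrac32\le\alpha<2,\qquad0<\nu\le\eps^4 .
\end{equation}
Then $\|V(t)\|_1\le B$. With $D:=D_\infty+\nu\nabla$ we have $\int gLv=\int V\cdot Dg$. Splitting at $|z|=1$ gives
\begin{equation}\label{D}
|Dg|+|D_\infty g|\le C\big(1+\Gamma(g)^{\frac12}\big)\qquad\text{if }|g|\le1 .
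\end{equation}
We need the following facts about kernels, which are proved in the appendix.

\begin{lemma}\label{lem:ker}
Assume \eqref{N} and let $k_s(z):=(\sqrt s+|z|)^{-d-\alpha}$.
\begin{enumerate}[\rm(i)]
\item $|A\hk_{s/2}|+k_s*\hk_s\le Ck_s$.
\item $\|H_sAv\|_1\le Cs^{\frac{1-\alpha}2}\|V\|_1$ and $\|V-H_sV\|_1\le Cs^{\frac{\alpha-1}2}\|Av\|_1$.
\item If $\nu\le r\le1$, there is $0<s\le Cr^{3/4}$ such that $H_rg\le Ce^{-sL}g$ for all bounded $g\ge0$.
\end{enumerate}
\end{lemma}

\subsection{Two lemmas}

\begin{lemma}[Time regularity]\label{lem:time}
Under \eqref{N}, $\|u_t(t)\|_1+\|Av(t)\|_1\le CB(F+t^{-\frac12})$.
\end{lemma}

\begin{proof}
Since $\T u_t=0$, we have $\T(tu_t)=u_t=-\Div f(u)-Lv$. By \eqref{duh} on $(0,t)$, \eqref{D} and Lemma \ref{lem:key},
\[
t\|u_t(t)\|_1\le tFB+C\sup_\zeta\int_0^t\!\!\int|V|\big(1+\Gamma(\zeta)^{\frac12}\big)\le tFB+CB\sqrt t .
\]
The equation gives the same bound for $Lv$. Finally $Av=(I+\nu(-\Delta)^{\eps/2})^{-1}Lv$, and this resolvent is an $L^1$-contraction.
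\end{proof}

For admissible $\zeta$ and $\sigma>0$, define
\[
J(\sigma):=\iint\zeta\,(I-H_\sigma)Av .
\]
By Lemma \ref{lem:time}, $|J(\sigma)|\le CB(1+F)$. At small scales there is a better bound.

\begin{lemma}[Small scales]\label{lem:small}
Under \eqref{N}, $|J(\sigma)|\le CB(1+F)^{\frac12}\,\eps^{-\frac12}\sigma^{\frac14}$.
\end{lemma}

\begin{proof}
Since $I-H_\sigma=-\int_0^\sigma\Delta H_s\dif s$, we have
\[
J(\sigma)=\int_0^\sigma\Big(\iint Z_s\cdot W_s\Big)\dif s,\qquad Z_s:=\nabla H_{s/2}\zeta,\quad W_s:=AH_{s/2}V .
\]
We estimate $W_s$ in two ways. First, $W_s=\nabla H_{s/2}Av$, so Lemma \ref{lem:time} gives
\begin{equation}\label{W1}
\iint|W_s|\le CB(1+F)s^{-\frac12}.
\end{equation}
Second, $|W_s|\le Ck_s*|V|$ by Lemma \ref{lem:ker}(i). The kernel $\nabla\hk_{s/2}$ has mean zero and is bounded by $Cs^{-1/2}\hk_s$. Hence, for all $x,y$ and at each fixed time,
\[
|Z_s(y)|^2\le\frac Cs\int\hk_s(y-y')\,(\zeta(y')-\zeta(x))^2\dif y' .
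\]
Multiply by $k_s(x-y)$ and integrate in $y$. Since $k_s*\hk_s\le C|z|^{-d-\alpha}$ and $G\ge\eps/C$, we get
\[
k_s*|Z_s|^2\le\frac{C}{s\eps}\,\Gamma(\zeta).
\]
Therefore, by Lemma \ref{lem:key},
\begin{equation}\label{W2}
\iint|W_s||Z_s|^2\le C\iint|V|\,\big(k_s*|Z_s|^2\big)\le\frac{CB}{s\eps}.
\end{equation}
The Cauchy--Schwarz inequality, \eqref{W1} and \eqref{W2} yield
\[
\iint|Z_s||W_s|\le CB(1+F)^{\frac12}\eps^{-\frac12}s^{-\frac34},
\]
and we integrate in $s$.
\end{proof}

Without convection, the intermediate scales also contribute little. The following is proved in Section \ref{sec:free}.

\begin{proposition}\label{prop:free}
Assume \eqref{N} and $f=0$. There is $\theta=\theta(d)>0$ such that $|J(\sigma)|\le CB(\sigma^\theta+\eps^{\frac14})$ for $\eps^4\le\sigma\le1$.
\end{proposition}

\subsection{Proof of Theorems \ref{th:order} and \ref{th:free}}

\begin{proof}\

\step1{The normalized estimate} Assume \eqref{N} and let $\zeta$ be admissible. By \eqref{D} and Lemma \ref{lem:key},
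\begin{equation}\label{Av}
\Big|\iint\zeta Av\Big|\le CB .
\end{equation}
Frullani's formula $\ln\xi=\int_0^\infty(e^{-\sigma}-e^{-\sigma\xi})\frac{\mathrm{d}\sigma}\sigma$ gives, with an absolute constant $c_0$,
\[
\ln(-\Delta)Av=c_0Av+\int_0^1(I-H_\sigma)Av\,\frac{\mathrm{d}\sigma}\sigma-\int_1^\infty H_\sigma Av\,\frac{\mathrm{d}\sigma}\sigma .
\]
The last integral has $L^1$-norm at most $CB$ by Lemma \ref{lem:ker}(ii). Using Lemma \ref{lem:small} for $\sigma<\eps^4$, we obtain
\begin{equation}\label{log}
\Big|\iint\zeta\ln(-\Delta)Av\Big|\le CB(1+F)^{\frac12}+\int_{\eps^4}^1|J(\sigma)|\frac{\mathrm{d}\sigma}\sigma\le CB(1+F)\ln\frac1\eps .
\end{equation}
If $f=0$, Proposition \ref{prop:free} bounds the integral in \eqref{log} by $CB(1+\eps^{1/4}\ln\frac1\eps)$. The left-hand side is then at most $CB$.

\step2{Scaling} Now consider general data. We may first take $\beta<2$, the case $\beta=2$ following from Theorem \ref{th:wp}. A change of variables $x\mapsto x-ct$ reduces us to $T\|f'\|_\infty=F$. In the setting of Theorem \ref{th:free} it reduces us to $f=0$. Choose regular approximations with $0<T\varphi'\le M$ and $T|f'|\le F$ on $\R$.

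Fix an order $\lambda\in[\alpha,\beta]$ and $t\in(0,T]$. Differentiating \eqref{reg} with respect to the order gives
\[
\T\partial_\lambda u=-\tfrac12\ln(-\Delta)(-\Delta)^{\frac\lambda2}v .
\]
Take $t$ as the unit of time and $\varrho:=M^{1/\lambda}$ as the unit of length. The new data are $tf/\varrho$ and $t\varphi/M$, and the new viscosity is $\nu\varrho^{\lambda-2}$. They satisfy \eqref{N}, with $F/\varrho$ in place of $F$, for small $\nu$ and uniformly in $\lambda\in[\alpha,\beta]$. The operator $\frac12\ln(-\Delta)$ becomes $\frac12\ln(-\Delta)-\ln\varrho$. The $L^1$-norm and the total variation are divided by $\varrho^d$ and $\varrho^{d-1}$. Thus \eqref{duh}, \eqref{Av} and \eqref{log} give
\[
\|\partial_\lambda u(t)\|_1\le CB\Big\{\varrho|\ln M|+(\varrho+F)\ln\frac1{2-\lambda}\Big\}.
\]
If $f=0$, they give $\|\partial_\lambda u(t)\|_1\le CB\varrho(1+|\ln M|)$.

\step3{Conclusion} We integrate in $\lambda$, using $\varrho\le\bar M$ and
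\[
\int_\alpha^\beta\ln\frac1{2-\lambda}\dif\lambda\le(\beta-\alpha)\Big(1+\ln\frac1{2-\alpha}\Big)\le3(\beta-\alpha)\ln\frac1{2-\alpha}.
\]
Both theorems now follow from Lemma \ref{lem:reg}.
\end{proof}

\section{Equations without convection}\label{sec:free}

This section proves Proposition \ref{prop:free}. We assume \eqref{N} and $f=0$, so that
\[
u_t=-Lv,\qquad\T^*=-\partial_t+aL,\qquad\|u_t(t)\|_1+\|Av(t)\|_1\le CBt^{-\frac12}.
\]
Let $K\ge1$ be a parameter. The operator $\T^*$ describes particles which diffuse with a clock running at speed $a$. We split $\zeta$ according to whether this clock reaches an exponential time of mean $1/K$. Particles whose clock does not reach it carry little of $|u_t|$ (Lemma \ref{lem:h}). The others give a contribution of locally finite energy (Lemma \ref{lem:en}). To pair this energy with $u$ using only the $BV$ bound, we must cut off the large local oscillations of $u$ (Lemma \ref{lem:spike}).

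\subsection{Technical lemmas}

We first replace $\sgn u_t$ by a function to which Lemma \ref{lem:key} applies.

\begin{lemma}\label{lem:sign}
For $\tau\in(0,1]$ there is a smooth $\eta$ with $|\eta|\le1$ and $\iint|V|\Gamma(\eta)\le CB/\tau$ such that, for all measurable $0\le\chi\le1$,
\[
\iint\chi|u_t|\le CB\sqrt\tau+\iint\chi\,\eta\,u_t .
\]
\end{lemma}

\begin{proof}
Choose $\varsigma\in C_c^\infty(Q_1)$ with $|\varsigma|\le1$ and $\iint(|u_t|-\varsigma u_t)\le B\sqrt\tau$. Solve $\T^*\eta=(\varsigma-\eta)/\tau$ with $\eta(\cdot,1)=0$. Then $|\eta|\le1$, and Lemma \ref{lem:key} gives the bound on $\Gamma(\eta)$. By \eqref{dual} and $\T u_t=0$,
\[
\int_\tau^1\!\!\int(\varsigma-\eta)u_t=\tau\int(\eta u_t)(x,\tau)\dif x\le CB\sqrt\tau .
\]
Also $\int_0^\tau\|u_t\|_1\dif t\le CB\sqrt\tau$. Hence $\iint(|u_t|-\eta u_t)\le CB\sqrt\tau$, and this integrand is nonnegative.
\end{proof}

\begin{lemma}\label{lem:h}
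Let $h$ solve $\T^*h+Kah=0$ with $h(\cdot,1)=1$, so that $0\le h\le1$. Then
\begin{enumerate}[\rm(i)]
\item $H_rh\le Ch$ whenever $\nu\le r\le K^{-4/3}$;
\item $\iint h|u_t|\le CB(K^{-\frac18}+\eps^{\frac14})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $y:=h_t=a(L+K)h$ satisfies $\T^*y+(Ka+a_t/a)y=0$ and $y(\cdot,1)=Ka>0$. By the maximum principle $y\ge0$, that is, $Lh\ge-Kh$. Hence $e^{-sL}h\le e^{Ks}h$, and Lemma \ref{lem:ker}(iii) applies.

(ii) Lemma \ref{lem:key} gives $\iint|V|(\Gamma(h)+2Kh^2)\le B$. Let $\eta$ be as in Lemma \ref{lem:sign}. We have
\[
|\delta_z(h^2\eta)|\le h|\delta_z\eta|+2h|\delta_zh|+(\delta_zh)^2 .
\]
We use this for $|z|<\sqrt\eps$, and $|\delta_z(h^2\eta)|\le2$ otherwise. By \eqref{mom},
\[
|D(h^2\eta)|\le Ch\big(\Gamma(\eta)^{\frac12}+\Gamma(h)^{\frac12}\big)+C\sqrt\eps\,(1+\Gamma(h)).
\]
Since $\iint h^2\eta u_t=-\iint V\cdot D(h^2\eta)$, it follows that
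\[
\iint h^2|u_t|\le CB\big(\sqrt\tau+(K\tau)^{-\frac12}+\sqrt\eps\big).
\]
Take $\tau=K^{-1/2}$, and use the Cauchy--Schwarz inequality with $\iint|u_t|\le CB$.
\end{proof}

\begin{lemma}\label{lem:en}
Let $\T^*p=Kaq$ and $p(\cdot,1)=0$, where $|q|\le1$ and $|p|\le2$. For $j\in\mathbb Z^d$ let $\omega_j(x):=(1+|x-j|^2)^{-\frac{d+1}2}$. Then $\iint\omega_j\,p_t^2\le CK^2$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_j$ and $\mathcal E(t):=\int\omega\Gamma(p)\dif x$. By the symmetry of $\mu$,
\[
\int\omega\,\Gamma(p,g)\dif x=\int g\,\big(2\omega Lp-\Gamma(\omega,p)\big)\dif x .
\]
We take $g=p_t=a(Lp-Kq)$. As $a\le1$, we have $p_tLp\ge p_t^2-K|p_t|$. Moreover $|\delta_z\omega|\le C\omega|z|$ for $|z|\le1$, and $\int_{|z|>1}|\delta_z\omega|\dif\mu\le C\omega$. Hence $|\Gamma(\omega,p)|\le C\omega(1+\Gamma(p)^{1/2})$. Young's inequality now gives
\[
\mathcal E'=2\int\omega\,\Gamma(p,p_t)\dif x\ge\int\omega\,p_t^2\dif x-C\mathcal E-CK^2 .
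\]
Multiply by $e^{Ct}$ and integrate, using $\mathcal E(1)=0$ and $\mathcal E(0)\ge0$.
\end{proof}

Let $\phi_j=\phi_0(\cdot-j)\ge0$, $j\in\mathbb Z^d$, be a smooth partition of unity with $\phi_0$ supported in $[-1,1]^d$. Let $\Omega_j:=j+[-2,2]^d$, let $c_j$ be the mean of $u_0$ on $\Omega_j$, and put
\[
B_j:=\int_{\Omega_j}|\nabla u_0|+\int_0^1\!\!\int_{\Omega_j}(|\nabla u|+|u_t|),\qquad E_j:=\{(x,t):|u-c_j|>KB_j\}.
\]
Then $\sum_jB_j\le CB$. By Poincar\'e's inequality,
\begin{equation}\label{poin}
\int_{\Omega_j}|u(x,t)-c_j|\dif x\le CB_j\qquad\text{for all }t\in[0,1].
\end{equation}

\begin{lemma}\label{lem:spike}
The function $\chi:=\sum_j\phi_j\one_{E_j}$ satisfies $\iint\chi|u_t|\le CB(K^{-\frac1{8d+4}}+\eps)$.
\end{lemma}

\begin{proof}\

\step1{The flux on the exceptional set} Let $E:=\bigcup_j(E_j\cap(\Omega_j\times[0,1]))$. By \eqref{poin}, each time slice of $E_j$ meets $\Omega_j$ in a set of measure at most $C/K$. For $s\le1$ we have $\sum_j\sup_{\Omega_j}|H_sV|\le Cs^{-d/2}\|V\|_1$. With Lemma \ref{lem:ker}(ii) and $s=K^{-4/(2d+1)}$, this gives
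\begin{equation}\label{VE}
\iint\one_E|V|\le CB\big(s^{\frac14}+s^{-\frac d2}K^{-1}\big)\le CBK^{-\frac1{2d+1}} .
\end{equation}

\step2{Entropy inequalities} Set
\[
\Theta_j^\pm:=\big(\pm(u-c_j)-KB_j\big)^+,\qquad\Psi_j^\pm:=\big(\pm(v-\varphi(c_j\pm KB_j))\big)^+ .
\]
Then $\one_{E_j}u_t=\partial_t\Theta_j^+-\partial_t\Theta_j^-$ and $|\nabla\Psi_j^\pm|\le\one_{E_j}|V|$. Kato's inequality gives $\partial_t\Theta_j^\pm+L\Psi_j^\pm\le0$. We test it with $g_j^\pm:=\phi_j(1\pm\eta)\ge0$, where $\eta$ comes from Lemma \ref{lem:sign}, and add the two results:
\begin{equation}\label{spk}
\iint\phi_j\one_{E_j}\eta\,u_t\le\sum_\pm\Big\{\int_{\Omega_j}\Theta_j^\pm(x,0)\dif x+\iint\one_{E_j}|V||Dg_j^\pm|\Big\}.
\end{equation}
The Sobolev--Poincar\'e inequality bounds $u_0-c_j$ in $L^{1+1/d}(\Omega_j)$ by $CB_j$. So the first term on the right is at most $CK^{-1/d}B_j$. Splitting $D$ at $|z|=1$, we find
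\[
|Dg_j^\pm(x)|\le C\one_{\Omega_j}(x)\big(1+\Gamma(\eta)^{\frac12}\big)+C\int_{|z|>1}(\phi_j(x)+\phi_j(x+z))|z|\dif\mu .
\]
By \eqref{mom}, the sum over $j$ of the last term is at most $C\eps$.

\step3{Conclusion} We sum \eqref{spk} over $j$ and use \eqref{VE} and Lemma \ref{lem:sign}:
\[
\iint\chi|u_t|\le CB\Big(\sqrt\tau+K^{-\frac1d}+\eps+\big(K^{-\frac1{2d+1}}/\tau\big)^{\frac12}\Big).
\]
It remains to take $\tau=K^{-1/(4d+2)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:free}}

\begin{proof}
Fix $\sigma\in[\eps^4,1]$, and put $K:=\sigma^{-1/12}$ and $\Pi:=H_{\eps^4}-H_\sigma$.

\step1{Reduction to $u_t$} Since $Av=-u_t+\nu\Delta v$,
\[
J(\sigma)=J(\eps^4)-\iint(\Pi\zeta)\,u_t+\nu\iint\zeta\,\Pi\Delta v .
\]
The first term is at most $CB\sqrt\eps$ in absolute value, by Lemma \ref{lem:small}. The last is at most $C\nu\eps^{-2}B\le C\eps^2B$. To treat the middle term, write $\zeta=q+p$, where
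\[
\T^*q+Kaq=0,\qquad q(\cdot,1)=\zeta(\cdot,1).
\]
By the maximum principle $|q|\le h$. Moreover $p$ satisfies the assumptions of Lemma \ref{lem:en}.

\step2{The part $q$} Since $\nu\le\eps^4\le\sigma\le K^{-4/3}$, Lemma \ref{lem:h}(i) gives $|\Pi q|\le Ch$. By Lemma \ref{lem:h}(ii),
\[
\Big|\iint(\Pi q)\,u_t\Big|\le CB(K^{-\frac18}+\eps^{\frac14}).
\]

\step3{The part $p$} Let $u_j$ be $u-c_j$ truncated at the levels $\pm KB_j$, and let $w_j:=\Pi(\phi_ju_j)$. Then $u_t=\chi u_t+\sum_j\phi_j\partial_tu_j$. As $|\Pi p|\le4$, Lemma \ref{lem:spike} controls $\iint(\Pi p)\chi u_t$. For the other terms we integrate by parts in time:
\[
\iint(\Pi p)\,\phi_j\partial_tu_j=-\int(pw_j)(x,0)\dif x-\iint p_t\,w_j .
\]
The inequality $\|\Pi g\|_1\le C\sqrt\sigma\|\nabla g\|_1$ and \eqref{poin} give
\[
\|w_j(0)\|_1+\iint|w_j|\le C\sqrt\sigma B_j .
\]
Since $|\phi_ju_j|\le KB_j\one_{\Omega_j}$ and $\sigma\le1$, we also have $|w_j|\le CKB_j\omega_j$. By Lemma \ref{lem:en},
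\[
\iint|p_t||w_j|\le CK\Big(\iint\frac{w_j^2}{\omega_j}\Big)^{\frac12}\le CK^{\frac32}\sigma^{\frac14}B_j=C\sigma^{\frac18}B_j .
\]
Summing over $j$ and collecting the terms proves the proposition with $\theta=1/(96d+48)$.
\end{proof}

\section{Optimal example}\label{sec:ex}

Choose $\varphi\in C^\infty(\R)$ with $\varphi=0$ on $(-\infty,2]$, $\varphi'>0$ on $(2,3)$ and $\varphi=1$ on $[3,\infty)$. Choose $f\in C^\infty(\R)$ with
\begin{gather*}
f=0\text{ on }[0,1],\qquad f=1\text{ on }[2,3],\qquad f(4)=0,\qquad f(5)=5,\\
f\ge0\text{ on }[0,4],\qquad f(k)\le k\text{ on }[0,5].
\end{gather*}

\begin{proof}[Proof of Theorem \ref{th:ex}]\

\step1{An explicit solution for $\alpha=2$} Let $U_0=0$ for $x<0$ and $U_0=4$ for $x>1$. On $(0,1)$ define $U_0\in(2,3)$ by $\varphi(U_0(x))=x$. Next let $x_*:=\int_2^3\frac{\varphi'(k)}{k-1}\dif k$. Let $U_1=5$ for $x<0$ and $U_1=0$ for $x>x_*$. On $(0,x_*)$ define $U_1\in(2,3)$ by $x=\int_{U_1(x)}^3\frac{\varphi'(k)}{k-1}\dif k$. For $s=0,1$, the function $\varphi(U_s)$ is Lipschitz and
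\[
\varphi(U_s)'=f(U_s)-sU_s\qquad\text{a.e.}
\]
Hence $w(x,t):=U_s(R(x-sRt))$ satisfies
\begin{multline*}
\partial_t|w-k|+R\,\partial_x\big(\sgn(w-k)(f(w)-f(k))\big)-\partial_x^2|\varphi(w)-\varphi(k)|\\
=R\,(sk-f(k))\,\partial_x\sgn(w-k).
\end{multline*}
The right-hand side is nonpositive. Indeed, $U_0$ is nondecreasing and $f\ge0$ on its range, while $U_1$ is nonincreasing and $f(k)\le k$ on its range.

We place three waves from left to right. The first is $U_0(Rx)$. The second is a translate of the Kruzhkov solution of the Riemann problem for the flux $Rf$ with left state $4$ and right state $5$. It is monotone, has finite speed, and takes values where $\varphi$ is constant. The third is a translate of $U_1(R(x-Rt))$. We put the waves so far apart that they do not meet for $t\le1$. Together they form the entropy solution $u^2$ for a compactly supported $u_0$ with $0\le u_0\le5$ and $|u_0|_{BV}=10$. For $0\le t\le1$,
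\begin{equation}\label{prof}
u^2(x,t)=0\quad(x<0),\qquad\varphi(u^2(y,t))=Ry\quad(0<y<1/R).
\end{equation}

\step2{The mass deposited behind the front} Let $\frac32\le\alpha<2$ and $E:=\|u^\alpha-u^2\|_{C([0,1];L^1)}$. Recall that $0\le u^\alpha\le5$. Both $f$ and $\varphi$ vanish on $[0,1]$. So for $k=1$ the flux term in \eqref{ent} and the term with $\Levy_r$ are the same as in the equation itself. Subtracting \eqref{ent} from the equation gives
\[
\partial_t\min\{u^\alpha,1\}\ge\one_{\{u^\alpha<1\}}\int_{|z|>r}\varphi(u^\alpha(x+z,t))\dif\mu(z).
\]
We take $r=\sqrt\eps$ and integrate over $x<-r$ and $0<t<1$. By \eqref{prof},
\[
E\ge\int_0^1\!\!\int_{-\infty}^{-r}\!\int_0^{1/R}\one_{\{u^\alpha(x,t)<1\}}\,\varphi(u^\alpha(y,t))\,\frac{G\dif y\dif x\dif t}{(y-x)^{1+\alpha}} .
\]
Since $0\le\varphi\le1$, \eqref{prof} also shows that on this domain
\[
\one_{\{u^\alpha(x,t)<1\}}\,\varphi(u^\alpha(y,t))\ge Ry-\|\varphi'\|_\infty|u^\alpha-u^2|(y,t)-|u^\alpha-u^2|(x,t).
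\]
The last two terms contribute at most $(1+\|\varphi'\|_\infty)Gr^{-\alpha}E$, and $Gr^{-\alpha}\le C\eps^{1-\alpha/2}\le C$. Hence, if $r<1/R$,
\[
C(1+\|\varphi'\|_\infty)\,E\ge\frac{G}\alpha\int_0^{1/R}\frac{Ry\dif y}{(y+r)^\alpha}\ge\frac{GR}8\int_r^{1/R}y^{\eps-1}\dif y\ge\frac{GR}8\,r^\eps\ln\frac1{Rr}.
\]
As $G\ge\eps/C$, $r^\eps\to1$ and $\ln\frac1r=\frac12\ln\frac1\eps$, the theorem follows.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:reg} and \ref{lem:ker}}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
The maximum principle bounds $u$. So \eqref{reg} is a uniformly parabolic quasilinear equation in which $A$ is of lower order. The classical scheme of local existence, continuation and higher regularity by Schauder estimates \cite{LSU} applies once $\nabla u$ is bounded a priori.

To obtain this bound, write the equation as
\[
u_t-\nu\Div(a\nabla u)=\Div(D_1v-f(u))+\Levy^1v,
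\]
where the last term is bounded. Fix $\gamma>0$ and $\vartheta<1$ with $(\alpha-1)^++\gamma<\vartheta$. Let $X:=1+\sup|\nabla u|$ on a compact time interval of existence. Up to constants independent of $X$, the $C^\gamma_x$-norm of $D_1v-f(u)$ is bounded by $\|u\|_{C^\vartheta_x}$, and hence by $X^\vartheta$. Rescale a parabolic cylinder of radius $X^{-\vartheta}$ to unit size. The right-hand side then has bounds independent of $X$. The De Giorgi--Nash and Schauder estimates give $X\le{\rm const}\cdot X^\vartheta$, so $X$ is bounded.

The derivatives of $u$, and its difference quotients with respect to parameters, solve linear equations with smooth bounded coefficients. This gives their integrability and the $C^1$ dependence. The $L^1$ and $BV$ bounds follow from Kato's inequality.

For the convergence, note that $u_t$ is bounded in $L^\infty(0,T;W^{-2,1})$, uniformly in $n$. With the $BV$ bound, this gives equicontinuity in time in $L^1$ and compactness in $C([0,T];L^1_{\rm loc})$. Multiplying \eqref{reg} by $\eta'(u)$, with $\eta$ convex and $C^1$, gives the entropy inequality for $\eta$ with the extra term $\nu\Delta\int_0^u\eta'\varphi'$. This term tends to zero in distributions. The other terms pass to the limit because $\eta'$ is continuous. The limiting inequalities are equivalent to \eqref{ent} by \cite[Lemma 7.3]{ACJ}, and uniqueness identifies the limit.
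\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ker}]
(i) By scaling, take $s=1$. The bound on $k_1*\hk_1$ follows from $k_1(x-y)\le k_1(x)(1+|y|)^{d+2}$. In the integral for $A\hk_{1/2}(x)$, use Taylor's formula and \eqref{mom} for $|z|<\frac12(1+|x|)$. This part has Gaussian decay in $x$. On the remaining region, $\mu$ has density at most $Ck_1(x)$ and mass at most $C$.

(ii) By \eqref{mom} and scaling, $\|D_\infty\hk_s\|_1\le Cs^{(1-\alpha)/2}$, which gives the first bound. In the same way $\|\nabla(-\Delta)^{\eps/2}\hk_r\|_1\le Cr^{-(1+\eps)/2}$. The second bound follows from
\[
V-H_sV=\int_0^s\nabla(-\Delta)^{\frac\eps2}H_rAv\dif r .
\]

(iii) Let $Z>0$ be a random variable with $\mathbb Ee^{-\xi Z}=e^{-\xi^{\alpha/2}}$; see \cite{Sat99}. Then $e^{-sL}=\mathbb E\,H_{s^{2/\alpha}Z+\nu s}$. The law of $Z$ on $(0,\infty)$ depends weakly continuously on $\alpha\in[\frac32,2]$. By compactness, there are absolute constants $0<z_0<z_1$ with $\mathbb P(z_0\le Z\le z_1)\ge\frac12$. Take $s=(r/z_0)^{\alpha/2}$. On this event $r':=s^{2/\alpha}Z+\nu s$ lies in $[r,Cr]$, so that $\hk_r\le C\hk_{r'}$.
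\end{proof}

\end{document}
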